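\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand\pole{\bot\!\!\!\bot}
\newcommand\vval{\vdash_{\mathrm{val}}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\upd[2]{\langle #1\mapsto #2\rangle}
\newcommand\tcase[2]{\mathrm{case}_{#1}\,[#2]}
\newcommand\cl{\mathrm{cl}}
\newcommand\red{\twoheadrightarrow}
\newcommand\irule[3]{\mbox{$\dfrac{#2}{#3}\,{\scriptstyle #1}$}}
\newcommand\rcase[1]{\par\smallskip\noindent #1\ }

\begin{document}
\title{Semantical Value Restriction without an Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a simpler proof of Lepigre's soundness theorem for the semantical
value restriction, in a call-by-value language with control operators and
dependent products. The theorem needs a realizability model in which
biorthogonality creates no new values. Lepigre obtains one by adding to the
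machine an oracle for program equivalence, which forces a stratified
definition of reduction and equivalence. We leave the machine unchanged and
let the pole inspect the final value. The only operational ingredient is a
short induction on the length of a computation. The same induction applies to
the machine with the oracle, so the theorem is also recovered for the original
equivalence and the original pole.
\end{abstract}

\section*{Introduction}

In this paper we study the type system of Lepigre~\cite{lepigre}, whose types
may mention equivalences $t\equiv u$ between untyped call-by-value programs.
Because the language has control operators, a dependent function cannot safely
be applied to an arbitrary term. The usual remedy is to ask for a syntactic
value. The \emph{semantical value restriction} only asks for a term that is
equivalent to a value $v$.
$$\frac{\Gamma,u\equiv v\vdash t:\Pi_{a:A}B\qquad\Gamma,u\equiv v\vdash u:A}
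       {\Gamma,u\equiv v\vdash t\,u:B[a:=u]}$$
This rule is derived from a more basic one, called $(\downarrow)$, by which a
value that has been typed as a term may be regarded as typed as a value.

In classical realizability, a type denotes a set of values $\Phi$. A set of
processes, the \emph{pole}, then determines a set of stacks $\Phi^\bot$ and a
set of terms $\Phi^{\bot\bot}$. To validate $(\downarrow)$, one shows that
every value of $\Phi^{\bot\bot}$ already lies in $\Phi$. For this it is enough
to have, for each value $v$, a stack that accepts exactly the values not
equivalent to $v$.

\subsection*{About the oracle}

In \cite{lepigre} that stack is $[\lambda x\,\delta_{x,v}]\alpha$, where
$\delta$ is a new instruction that proceeds only when its arguments are
inequivalent. Reduction then depends on equivalence, which is itself defined
from reduction. The circle is broken by two infinite families of relations.
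The longest argument of \cite{lepigre} shows, level by level, that equivalent
terms can be exchanged inside a program.

Our starting point is that this stack calls $\delta$ as the last step of the
computation. A test made at that moment can be left to the pole. There are
countably many values, so we can reserve a stack variable $\alpha_v$ for each
value $v$, and put the final state $w\ast\alpha_v$ in the pole exactly when
$w\not\equiv v$. Such a pole respects equivalence as soon as equivalent
programs return equivalent results. We therefore take a bisimilarity as our
equivalence. The machine, the equivalence and the pole can now be defined one
after the other.

\subsection*{Main results}

We prove the central theorem of \cite{lepigre}, namely
$$\Phi^{\bot\bot}\cap\Lambda_v=\Phi$$
for every set of values $\Phi$ closed under equivalence
(theorem~\ref{biortho}), and the adequacy of the whole type system
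(theorem~\ref{adequacy}). Type safety and consistency follow
(theorems~\ref{safety} and~\ref{consistency}). The proof uses no additional
instruction, no indexed relations and no classification of stuck states.
Apart from the routine induction on typing derivations, it consists of
lemma~\ref{replace} and theorems~\ref{bisim} and~\ref{newmodel}.

Theorems~\ref{biortho} and~\ref{adequacy} are derived from a few conditions on
the equivalence and the pole. In section~\ref{oracle} we check, again with
lemma~\ref{replace}, that Lepigre's own equivalence and pole meet these
conditions. Hence both theorems also hold in their original setting. No result
of \cite{lepigre}, or of any other paper, is assumed.

\subsection*{Related work}

The calculus, the typing rules and the interpretation of formulas are those of
\cite{lepigre}. So is the idea of separating a value from all inequivalent
ones by a single stack, and our induction on typing derivations follows the
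one given there. That model is developed in Lepigre's thesis~\cite{thesis} and
underlies the PML$_2$ language~\cite{pml}. As we recall it, the thesis also
states abstract conditions on the equivalence and the pole, and it keeps
$\delta$ and the stratification. We know of no earlier proof that avoids them.
Miquey~\cite{miquey} relaxes the value restriction differently, by means of a
syntactic class of proofs.

Classical realizability is due to Krivine~\cite{krivine}, and
Munch-Maccagnoni~\cite{munch} studied it in call-by-value. It is standard in
this field to use inert stack bottoms, and to fit the pole to the property one
wants to prove~\cite{krivine,miquel,guillermo}. Our pole is an instance of that
practice.

Our equivalence is a variant of Abramsky's applicative
bisimilarity~\cite{abramsky}, which Biernacki and Lenglet~\cite{bl} adapted to
the $\lambda\mu$-calculus. Lemma~\ref{upto} is a standard up-to
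technique~\cite{sangiorgi}. Lemma~\ref{replace} uses the method of Mason and
Talcott's context lemma~\cite{mt}, in which a computation is run uniformly in a
hole until the hole is reached. The extensionality proof of \cite{lepigre} also
follows the computation in this way, but does so by constructing an auxiliary
sequence of states. What we contribute is the removal of the oracle, and a
form of the induction that serves both models.

\section{Machine, Reduction and Equivalence}\label{machine}

We work with a call-by-value form of Parigot's
$\lambda\mu$-calculus~\cite{parigot}. There are countably many
$\lambda$-variables $x$, stack variables $\alpha$, term variables $a$, labels
$l$ and constructors $C$. Index sets $I$ are finite, the labels of a record are
distinct, and so are the constructors of a case analysis.

\begin{definition}
The values (forming the set $\Lambda_v$), terms (forming $\Lambda$), stacks and
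processes are generated as follows, up to renaming of bound variables.
\begin{align*}
v,w &::= x\mid\lambda x\,t\mid C[v]\mid\{l_i=v_i\}_{i\in I}\\
t,u,E &::= a\mid v\mid t\,u\mid\mu\alpha\,t\mid p\mid v.l
   \mid\tcase{v}{C_i[x_i]\to t_i}_{i\in I}\\
\pi &::= \alpha\mid v.\pi\mid[t]\pi\\
p,q,r &::= t\ast\pi
\end{align*}
The \emph{head} of $t\ast\pi$ is $t$. A process of the form $v\ast\alpha$ is
\emph{final}.
\end{definition}
A substitution $\sigma$ sends $\lambda$-variables to values, stack variables to
stacks and term variables to terms. It moves finitely many variables and avoids
capture. We write $\sigma\upd{x}{v}$ for $\sigma$ with its value at $x$ changed
to $v$, and likewise for the other kinds of variables.

\subsection{Reduction and replacement}

\begin{definition}
The relation $(\succ)$ is given by the following rules, where $k\in I$.
\begin{gather*}
t\,u\ast\pi\succ u\ast[t]\pi\qquad
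v\ast[t]\pi\succ t\ast v.\pi\qquad
\lambda x\,t\ast v.\pi\succ t[x:=v]\ast\pi\\
\mu\alpha\,t\ast\pi\succ t[\alpha:=\pi]\ast\pi\qquad
p\ast\pi\succ p\qquad
\{l_i=v_i\}_{i\in I}.l_k\ast\pi\succ v_k\ast\pi\\
\tcase{C_k[v]}{C_i[x_i]\to t_i}_{i\in I}\ast\pi\succ t_k[x_k:=v]\ast\pi
\end{gather*}
\end{definition}
This relation is deterministic, creates no free variables, and does not apply
to final processes.

Until the end of this subsection, fix terms $t$ and $u$, and a term variable
$a$ that does not occur in $t$. For any expression $\psi$, abbreviate
$\psi[a:=t]$ to $\psi^t$ and $\psi[a:=u]$ to $\psi^u$.

\begin{definition}
A relation $(\to)$ on processes is \emph{uniform} if, whenever the head of $p$
is not $a$ and $p^t\to q$, there is a process $r$ with $q=r^t$ and
$p^u\to r^u$.
\end{definition}
The relation $(\succ)$ is uniform. Indeed, the rule that applies is determined
by the outermost constructors of the head, of the stack, and of the value under
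a projection or a case analysis. Among these positions, only the head can hold
a term variable. So if the head of $p$ is not $a$ and $p^t$ reduces, then
$p\succ r$ for some $r$. Substitution for $a$ commutes with each rule, whence
$p^t\succ r^t$ and $p^u\succ r^u$. For the same reason, if the head of $p$ is
not $a$ and $p^t$ is final, then $p$ is final.

\begin{lemma}[Replacement]\label{replace}
Let $(\to)$ be uniform and let $f$ be a final process. Let $S$ be a set of
processes such that:
\begin{enumerate}
\item if $p\to q$ and $q\in S$, then $p\in S$,
\item if $t\ast\pi\in S$, then $u\ast\pi\in S$,
\item if $r$ is final and $r^t=f$, then $r^u\in S$.
\end{enumerate}
Then $p^t\to^* f$ implies $p^u\in S$, for every process $p$.
\end{lemma}
\begin{proof}
We use induction on the length $n$ of the reduction, for all $p$ at once.

Suppose first that the head of $p$ is not $a$. If $n=0$ then $p$ is final, and
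(3) applies. If $n>0$, uniformity gives $r$ such that $p^u\to r^u$ and $r^t$
reaches $f$ in $n-1$ steps. Then $r^u\in S$ by induction, and $p^u\in S$
by~(1).

Suppose now that $p=a\ast\pi$, and put $q=t\ast\pi$. The head of $q$ is not
$a$, and $q^t=p^t$. The case just treated, for the same $n$, gives
$q^u=t\ast\pi^u\in S$. Hence $p^u=u\ast\pi^u\in S$ by (2).\qed
\end{proof}

\subsection{Equivalence of programs}

The \emph{shape} of a value is $x$ for a variable $x$, the symbol $\lambda$ for
an abstraction, $C$ for a variant $C[v]$, and the set of labels for a record.

\begin{definition}
Let $R$ be a relation on terms. We write $t\mathrel{\widehat R}u$ if, for all
$\sigma$ and $\pi$, whenever $t\sigma\ast\pi\succ^* v\ast\alpha$ there is a
value $w$ with the shape of $v$ such that
$$u\sigma\ast\pi\succ^* w\ast\alpha\qquad\text{and}\qquad v\mathrel{R}w.$$
A \emph{bisimulation} is a symmetric relation $R$ with $R\subseteq\widehat R$.
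\emph{Bisimilarity}, written $(\sim)$, is the union of all bisimulations.
\end{definition}
Since $\widehat R$ grows with $R$, bisimilarity is itself a bisimulation. In
particular, no substitution and no stack can make one of two bisimilar terms
converge without the other. Running two bisimilar values on a stack variable
shows that they have the same shape.

\begin{lemma}\label{upto}
Let $R$ be symmetric, and let $Q$ be the reflexive and transitive closure of
$R\cup(\sim)$. If $R\subseteq\widehat Q$ then $Q\subseteq(\sim)$.
\end{lemma}
\begin{proof}
The relation $\widehat Q$ is reflexive and transitive because $Q$ is. It
contains $R$ by hypothesis, and $(\sim)$ by monotonicity. So it contains the
symmetric relation $Q$, which is therefore a bisimulation.\qed
\end{proof}

\subsection{Extensionality}

\begin{definition}
An equivalence relation $(\equiv)$ on terms is \emph{admissible} if it has the
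following properties.
\begin{description}
\item[(E1)] For $k\in I$, it contains the computation laws
\begin{gather*}
(\lambda x\,t)\,v\equiv t[x:=v],\qquad \{l_i=v_i\}_{i\in I}.l_k\equiv v_k,\\
\tcase{C_k[v]}{C_i[x_i]\to t_i}_{i\in I}\equiv t_k[x_k:=v].
\end{gather*}
\item[(E2)] If $t\equiv u$ then $t\sigma\equiv u\sigma$.
\item[(E3)] If $t\equiv u$ then $E[a:=t]\equiv E[a:=u]$.
\end{description}
\end{definition}

\begin{theorem}\label{bisim}
Bisimilarity is admissible.
\end{theorem}
\begin{proof}
Each part is an application of lemma~\ref{upto}. Taking $R=\emptyset$ shows
that $(\sim)$ is an equivalence relation.

For (E1), let $R$ consist of the instances of the laws and their converses. It
is stable under substitution. On any stack, the left side of a law reduces to
the right side on that same stack. By determinism, the two sides reach the same
final process if either reaches one.

For (E2), take $R=\{(t\sigma,u\sigma)\mid t\sim u\}$ and compose substitutions.

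For (E3), take all the pairs $(E[a:=t],E[a:=u])$ with $t\sim u$. If $b$ is fresh
and $E'=E(\sigma\upd{a}{b})$, then
\begin{equation}\label{fresh}
(E[a:=t])\sigma\ast\pi=(E'\ast\pi)[b:=t\sigma],
\end{equation}
and likewise for $u$. Moreover $t\sigma\sim u\sigma$ by (E2). So it suffices to
consider a process $p$, terms $t\sim u$ with $a$ not in $t$, and a reduction
$p^t\succ^* v\ast\alpha$, and to show that $p^u$ belongs to
$$S=\{q\mid q\succ^* w\ast\alpha
  \text{ for some $w$ with the shape of $v$ such that } v\mathrel{Q}w\}.$$
We apply lemma~\ref{replace} with $f=v\ast\alpha$. Condition (1) is clear.
Condition (2) holds because $t\sim u$, and $Q$ is transitive and contains
$(\sim)$. For (3), we have $r=w\ast\alpha$ with $w^t=v$. The value $w^u$ has
the shape of $w^t$, and $w^t\mathrel{R}w^u$.\qed
\end{proof}

From now on, $\xi$ stands for a $\lambda$-variable or a term variable. In the
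first case, the terms substituted for $\xi$ are understood to be values.

\begin{lemma}\label{ext}
If $(\equiv)$ is admissible and $t_1\equiv t_2$, then
$E(\sigma\upd{\xi}{t_1})\equiv E(\sigma\upd{\xi}{t_2})$.
\end{lemma}
\begin{proof}
For $\xi'$ fresh and $E'=E(\sigma\upd{\xi}{\xi'})$, the two terms are
$E'[\xi':=t_1]$ and $E'[\xi':=t_2]$. If $\xi$ is a term variable, we use (E3).
Otherwise, by (E1) they are equivalent to $(\lambda\xi'E')\,t_1$ and
$(\lambda\xi'E')\,t_2$, which are equivalent by (E3).\qed
\end{proof}

\section{Formulas and Realizability}\label{semantics}

\subsection{Poles and orthogonality}

\begin{definition}
A \emph{model} is an admissible equivalence $(\equiv)$ together with a set of
processes $\pole$, its \emph{pole}, such that:
\begin{description}
\item[(P1)] if $p\succ q$ and $q\in\pole$, then $p\in\pole$,
\item[(P2)] if $t\equiv u$ and $t\ast\pi\in\pole$, then $u\ast\pi\in\pole$,
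\item[(P3)] for each value $v$ there is a stack $\pi_v$ such that, for all
values $w$, we have $w\ast\pi_v\in\pole$ if and only if $w\not\equiv v$.
\end{description}
A set of values is \emph{saturated} if it contains every value equivalent to
one of its elements. We write $\cl\,\Phi$ for the least saturated set
containing $\Phi$.
\end{definition}

Choose an injection $v\mapsto\alpha_v$ from values to stack variables, and call
the variables in its image \emph{reserved}. As $\Lambda_v$ is countable, the
image can be made to avoid any given finite set. No freshness condition is
needed: $\alpha_v$ may occur in $v$.

\begin{definition}
Let $\Psi\subseteq\Lambda_v$ be saturated for $(\sim)$. The set $\pole_\Psi$
consists of the processes that reduce, in any number of steps, to
\begin{itemize}
\item some $w\ast\alpha_v$ with $w\not\sim v$, or
\item some $w\ast\alpha$ with $\alpha$ not reserved and $w\in\Psi$.
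\end{itemize}
\end{definition}
The parameter $\Psi$ will only matter for type safety.

\begin{theorem}\label{newmodel}
Bisimilarity and $\pole_\Psi$ form a model.
\end{theorem}
\begin{proof}
Admissibility is theorem~\ref{bisim}, and (P1) is clear. If $t\sim u$ and
$t\ast\pi\succ^* w\ast\alpha$, then $u\ast\pi\succ^* w'\ast\alpha$ with
$w\sim w'$. Neither clause of the definition distinguishes $w$ from $w'$, which
gives (P2). For (P3), take $\pi_v=\alpha_v$.\qed
\end{proof}

We now work in an arbitrary model. For $\Phi\subseteq\Lambda_v$, put
$$\Phi^\bot=\{\pi\mid\forall v\in\Phi,\ v\ast\pi\in\pole\},\qquad
\Phi^{\bot\bot}=\{t\mid\forall\pi\in\Phi^\bot,\ t\ast\pi\in\pole\}.$$
The set $\Phi^{\bot\bot}$ contains $\Phi$ and grows with $\Phi$. By (P2), it is
closed under $(\equiv)$.

\begin{theorem}\label{biortho}
If $\Phi$ is saturated, then $\Phi^{\bot\bot}\cap\Lambda_v=\Phi$.
\end{theorem}
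\begin{proof}
Let $v$ be a value outside $\Phi$. No element of $\Phi$ is equivalent to $v$,
so $\pi_v\in\Phi^\bot$. But $v\ast\pi_v\notin\pole$, so
$v\notin\Phi^{\bot\bot}$.\qed
\end{proof}

\subsection{Interpretation of formulas}

We take predicate variables $X$ of every arity. The letter $\chi$ stands for a
term variable or a predicate variable.

\begin{definition}
Formulas are generated by
\begin{align*}
A,B::={}&X(t_1,\dots,t_n)\mid A\Rightarrow B\mid\forall\chi\,A
  \mid\exists\chi\,A\\
\mid{}&\{l_i:A_i\}_{i\in I}\mid[C_i:A_i]_{i\in I}\mid t\in A
  \mid A\restriction t\equiv u.
\end{align*}
We put $\bot=\forall X\,X$, $\top=\exists X\,X$ and
$\Pi_{a:A}B=\forall a\,(a\in A\Rightarrow B)$.
\end{definition}

An $n$-ary \emph{predicate} is a map from $\Lambda^n$ to saturated sets whose
value is unchanged when an argument is replaced by an equivalent term. A
\emph{valuation} is a substitution together with a predicate for each predicate
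variable.

\begin{definition}
For a valuation $\sigma$, the set of values $\sem{A}_\sigma$ is defined below.
The object $o$ ranges over all terms if $\chi$ is a term variable, and over
all predicates of the right arity otherwise.
\begin{align*}
\sem{X(t_1,\dots,t_n)}_\sigma&=\sigma(X)(t_1\sigma,\dots,t_n\sigma)\\
\sem{A\Rightarrow B}_\sigma&=\cl\,\{\lambda x\,t\mid
  \forall v\in\sem{A}_\sigma,\ t[x:=v]\in\sem{B}_\sigma^{\bot\bot}\}\\
\sem{\{l_i:A_i\}_{i\in I}}_\sigma&=\cl\,\{\{l_i=v_i\}_{i\in I}\mid
  \forall i\in I,\ v_i\in\sem{A_i}_\sigma\}\\
\sem{[C_i:A_i]_{i\in I}}_\sigma&=\cl\,\{C_i[v]\mid
  i\in I,\ v\in\sem{A_i}_\sigma\}\\
\sem{\forall\chi\,A}_\sigma&=\textstyle\bigcap_o\sem{A}_{\sigma\upd{\chi}{o}}\\
\sem{\exists\chi\,A}_\sigma&=\textstyle\bigcup_o\sem{A}_{\sigma\upd{\chi}{o}}\\
\sem{t\in A}_\sigma&=\{v\in\sem{A}_\sigma\mid v\equiv t\sigma\}\\
\sem{A\restriction t\equiv u}_\sigma&=\{v\in\sem{A}_\sigma\mid
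  t\sigma\equiv u\sigma\}
\end{align*}
\end{definition}

\begin{remark}
We have made three points of \cite{lepigre} precise. First, formulas there
denote sets of equivalence classes, which we express with $\cl$ (see also
remark~\ref{noclosure}). Second, predicates must respect $(\equiv)$, since
$x:X(a),a\equiv b\vdash x:X(b)$ is derivable. Third, term quantifiers range
over all terms, as in the adequacy proof of \cite{lepigre}, although the
definition printed there has closed terms. This is forced: the judgement
$x:\top\vdash x:\exists a\,(a\in\top)$ is derivable, and $x$ may be sent to a
variable, which is equivalent to no closed term.
\end{remark}

In the syntax, a predicate variable is instantiated by a formula $B$ with
parameters $a_1,\dots,a_n$. For such an instance $s$, we let $s\sigma$ be the
map sending $(t_1,\dots,t_n)$ to
$\sem{B}_{\sigma\upd{a_1}{t_1}\cdots\upd{a_n}{t_n}}$.

\begin{lemma}\label{formulas}
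\begin{enumerate}
\item The set $\sem{A}_\sigma$ is saturated, and depends only on the values of
$\sigma$ at the free variables of $A$.
\item If $t_1\equiv t_2$ then
$\sem{A}_{\sigma\upd{\xi}{t_1}}=\sem{A}_{\sigma\upd{\xi}{t_2}}$.
\item We have $\sem{A[\chi:=s]}_\sigma=\sem{A}_{\sigma\upd{\chi}{s\sigma}}$ and
$\sem{A[x:=v]}_\sigma=\sem{A}_{\sigma\upd{x}{v\sigma}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item is an induction on $A$. For (1), saturated sets are closed under
unions and intersections. For (2), terms enter the definition only as arguments
of predicates or of $(\equiv)$, so lemma~\ref{ext} applies. By (1) and (2),
$s\sigma$ is a predicate when $\chi$ is a predicate variable. Then (3) holds by
definition for atomic formulas, and follows from the induction hypothesis and
composition of substitutions in the other cases.\qed
\end{proof}

\subsection{The type system}

A context $\Gamma$ is a finite set of hypotheses of the forms $x:A$,
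$\alpha:\neg A$, $t\equiv u$ and $t\not\equiv u$. The contexts of
\cite{lepigre} are ordered, and also declare the sorts of variables. Dropping
this information can only add derivations. There are two judgements,
$\Gamma\vval v:A$ and $\Gamma\vdash t:A$, whose rules are in
figure~\ref{rules}.

\begin{figure}[t]
\centering\small\setlength{\lineskip}{1.1em}
\irule{\mathrm{ax}}{}{\Gamma,x:A\vval x:A}\qquad
\irule{\uparrow}{\Gamma\vval v:A}{\Gamma\vdash v:A}\qquad
\irule{\downarrow}{\Gamma\vdash v:A}{\Gamma\vval v:A}\\
\irule{\Rightarrow_i}{\Gamma,x:A\vdash t:B}
  {\Gamma\vval\lambda x\,t:A\Rightarrow B}\qquad
\irule{\Rightarrow_e}{\Gamma\vdash t:A\Rightarrow B\quad\Gamma\vdash u:A}
  {\Gamma\vdash t\,u:B}\\
\irule{\mu}{\Gamma,\alpha:\neg A\vdash t:A}{\Gamma\vdash\mu\alpha\,t:A}\qquad
\irule{\ast}{\Gamma,\alpha:\neg A\vdash t:A}
  {\Gamma,\alpha:\neg A\vdash t\ast\alpha:B}\\
\irule{\in_i}{\Gamma\vval v:A}{\Gamma\vval v:v\in A}\qquad
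\irule{\in_e}{\Gamma,x:A,x\equiv u\vdash t:B}{\Gamma,x:u\in A\vdash t:B}\\
\irule{\restriction_i}{\Gamma,u_1\equiv u_2\vdash t:A}
  {\Gamma,u_1\equiv u_2\vdash t:A\restriction u_1\equiv u_2}\qquad
\irule{\restriction_e}{\Gamma,x:A,u_1\equiv u_2\vdash t:B}
  {\Gamma,x:A\restriction u_1\equiv u_2\vdash t:B}\\
\irule{\forall_i}{\Gamma\vval v:A}{\Gamma\vval v:\forall\chi\,A}\qquad
\irule{\forall_e}{\Gamma\vdash t:\forall\chi\,A}{\Gamma\vdash t:A[\chi:=s]}\\
\irule{\exists_i}{\Gamma\vdash t:A[\chi:=s]}
  {\Gamma\vdash t:\exists\chi\,A}\qquad
\irule{\exists_e}{\Gamma,x:A\vdash t:B}{\Gamma,x:\exists\chi\,A\vdash t:B}\\
\irule{\times_i}{(\Gamma\vval v_i:A_i)_{i\in I}}
  {\Gamma\vval\{l_i=v_i\}_{i\in I}:\{l_i:A_i\}_{i\in I}}\qquad
\irule{\times_e}{\Gamma\vval v:\{l_i:A_i\}_{i\in I}}{\Gamma\vdash v.l_k:A_k}\\
\irule{+_i}{\Gamma\vval v:A_k}{\Gamma\vval C_k[v]:[C_i:A_i]_{i\in I}}\\
\irule{+_e}{\Gamma\vval v:[C_i:A_i]_{i\in I}\quad
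  (\Gamma,x_i:A_i,C_i[x_i]\equiv v\vdash t_i:B)_{i\in I}}
  {\Gamma\vdash\tcase{v}{C_i[x_i]\to t_i}_{i\in I}:B}\\
\irule{\equiv_l}{\Gamma,t_1\equiv t_2\vdash t[\xi:=t_1]:A}
  {\Gamma,t_1\equiv t_2\vdash t[\xi:=t_2]:A}\qquad
\irule{\equiv_r}{\Gamma,t_1\equiv t_2\vdash t:A[\xi:=t_1]}
  {\Gamma,t_1\equiv t_2\vdash t:A[\xi:=t_2]}
\caption{Typing rules, with $k\in I$. The variable bound in $(\Rightarrow_i)$,
$(\mu)$, $(\forall_i)$, $(\exists_e)$ or $(+_e)$ is not free in the concluding
judgement. In $(+_e)$, $x_i$ is not free in $A_i$ either.}
\label{rules}
\end{figure}

The rule of the introduction is derived as follows. Under the hypothesis
$u\equiv v$, rule $(\equiv_l)$ turns $u:A$ into $v:A$. Rules $(\downarrow)$,
$(\in_i)$ and $(\uparrow)$ give $v:v\in A$, and rewriting back gives
$u:u\in A$. We conclude with $(\forall_e)$ and $(\Rightarrow_e)$.

\subsection{Adequacy}

\begin{definition}
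A valuation $\sigma$ \emph{realizes} $\Gamma$ if $x\sigma\in\sem{A}_\sigma$ for
each $x:A$ in $\Gamma$, $\alpha\sigma\in\sem{A}_\sigma^\bot$ for each
$\alpha:\neg A$ in $\Gamma$, and the equations and inequations of $\Gamma$ hold
once $\sigma$ is applied.
\end{definition}

\begin{theorem}[Adequacy]\label{adequacy}
In any model, let $\sigma$ realize $\Gamma$. If $\Gamma\vval v:A$ then
$v\sigma\in\sem{A}_\sigma$, and if $\Gamma\vdash t:A$ then
$t\sigma\in\sem{A}_\sigma^{\bot\bot}$.
\end{theorem}
\begin{proof}
We use induction on the derivation, for all $\sigma$ at once. Write $|A|$ for
$\sem{A}_\sigma^{\bot\bot}$. By lemma~\ref{formulas}(1) and the side
conditions, changing $\sigma$ at the variable bound by a rule does not affect
the meaning of its conclusion.

\rcase{$(\uparrow)$, $(\downarrow)$}
These are theorem~\ref{biortho} for the saturated set $\sem{A}_\sigma$.

\rcase{$(\mathrm{ax})$, $(\in_i)$, $(\times_i)$, $(+_i)$}
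These hold by definition.

\rcase{$(\Rightarrow_i)$}
For $v\in\sem{A}_\sigma$, the valuation $\sigma'=\sigma\upd{x}{v}$ realizes
$\Gamma,x:A$, so $t\sigma'\in|B|$. This term is the body of
$(\lambda x\,t)\sigma$ with $v$ in place of the bound variable.

\rcase{$(\Rightarrow_e)$}
Let $\pi\in\sem{B}_\sigma^\bot$ and $v\in\sem{A}_\sigma$. By (P1), each
abstraction in the clause defining $\sem{A\Rightarrow B}_\sigma$ forms with
$v.\pi$ a process of $\pole$. So $v.\pi\in\sem{A\Rightarrow B}_\sigma^\bot$ by
(P2), and $v\ast[t\sigma]\pi\succ t\sigma\ast v.\pi\in\pole$. As $v$ was
arbitrary, $[t\sigma]\pi\in\sem{A}_\sigma^\bot$. Hence
$(t\,u)\sigma\ast\pi\succ u\sigma\ast[t\sigma]\pi\in\pole$, and (P1) concludes.

\rcase{$(\mu)$}
For $\pi\in\sem{A}_\sigma^\bot$, the valuation
$\sigma'=\sigma\upd{\alpha}{\pi}$ realizes $\Gamma,\alpha:\neg A$. Hence
$(\mu\alpha\,t)\sigma\ast\pi\succ t\sigma'\ast\pi\in\pole$.

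\rcase{$(\ast)$}
For every $\pi$ we have
$(t\ast\alpha)\sigma\ast\pi\succ t\sigma\ast\alpha\sigma\in\pole$.

\rcase{$(\times_e)$}
We have $v\sigma\equiv\{l_i=w_i\}_{i\in I}$ with $w_i\in\sem{A_i}_\sigma$. By
lemma~\ref{ext} and (E1), $(v.l_k)\sigma\equiv w_k$, and $w_k\in|A_k|$.

\rcase{$(+_e)$}
We have $v\sigma\equiv C_k[w]$ for some $k\in I$ and $w\in\sem{A_k}_\sigma$.
Then $\sigma'=\sigma\upd{x_k}{w}$ realizes the context of the $k$-th branch, so
$t_k\sigma'\in|B|$. By lemma~\ref{ext} and (E1), the case analysis instantiated
by $\sigma$ is equivalent to $t_k\sigma'$.

\rcase{$(\forall_i)$}
Every $\sigma\upd{\chi}{o}$ realizes $\Gamma$ and sends $v$ to $v\sigma$.

\rcase{$(\forall_e)$, $(\exists_i)$, $(\restriction_i)$}
The formula of the premise denotes a subset of what the formula of the
conclusion denotes, by lemma~\ref{formulas}(3) for the first two rules.
Biorthogonality preserves this inclusion.

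\rcase{$(\in_e)$, $(\restriction_e)$, $(\exists_e)$}
The context of the premise is realized by $\sigma$ for the first two rules, and
by some $\sigma\upd{\chi}{o}$ for the third.

\rcase{$(\equiv_l)$, $(\equiv_r)$}
We have $t_1\sigma\equiv t_2\sigma$. In $(\equiv_l)$, the two instantiated
terms are equivalent by lemma~\ref{ext}. In $(\equiv_r)$, the two formulas
denote the same set by lemma~\ref{formulas}.\qed
\end{proof}

A formula is \emph{pure} if it does not contain $\Rightarrow$. Its
interpretation then does not depend on the pole, so it can serve as the
parameter $\Psi$.

\begin{theorem}[Safety]\label{safety}
Let $\Gamma\vdash t:A$ with $A$ pure, and let $\Psi=\sem{A}_\sigma$. In the
model $(\sim,\pole_\Psi)$, suppose that $\sigma$ realizes $\Gamma$, that
$\pi\in\Psi^\bot$, and that no reserved variable is free in $t\sigma\ast\pi$.
Then $t\sigma\ast\pi\succ^* v\ast\alpha$ for some $v\in\Psi$ and some $\alpha$.

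In particular, if $\vdash t:A$ with $t$ and $A$ closed and $A$ pure, then for
every $\alpha$ there is $v\in\sem{A}$ such that $t\ast\alpha\succ^* v\ast\alpha$.
\end{theorem}
\begin{proof}
By adequacy, $t\sigma\ast\pi\in\pole_\Psi$. Reduction creates no free variable,
so the second clause defining $\pole_\Psi$ is the one that applies. For the
last claim, choose the reserved variables to avoid $\alpha$. Then
$\alpha\in\Psi^\bot$, and $\alpha$ is the only free variable of
$t\ast\alpha$.\qed
\end{proof}

\begin{remark}
The pole has to be named in this statement. For the pole of all converging
processes, $[\lambda x\,\{\}]\alpha$ is orthogonal to every value, so nothing
can be said about the result. The safety proof of \cite{lepigre} likewise moves
to a pole that depends on $A$.
\end{remark}

\begin{theorem}[Consistency]\label{consistency}
The judgement $\vdash t:\bot$ is not derivable for any term $t$.
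\end{theorem}
\begin{proof}
The formula $\bot$ is pure and denotes $\emptyset$. Choose the reserved
variables to avoid those of $t\ast\alpha$, and let $\sigma$ be the identity on
terms. Theorem~\ref{safety} with $\pi=\alpha$ would give an element of
$\emptyset$.\qed
\end{proof}

\section{Reasoning about Program Equivalence}\label{equations}

The system of \cite{lepigre} also has three rules that call a partial decision
procedure. The axioms given for that procedure are covered by the following
notion.

\begin{definition}
Let $(=_\Gamma)$ be the least equivalence relation that contains the equations
of $\Gamma$ and satisfies (E1) and (E3). We call $\Gamma$ \emph{refutable} if
$(=_\Gamma)$ relates the two sides of an inequation of $\Gamma$, or two values
of different shapes, neither of which is a variable.
\end{definition}
Replacement of values for a $\lambda$-variable follows from (E1) and (E3), as
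in lemma~\ref{ext}. The three rules are the following. The last one is stated
in \cite{lepigre} for a special value marking unreachable code; we allow any
value.
\begin{gather*}
\frac{\Gamma,u_1\equiv u_2\vdash t:A\qquad
  \Gamma,u_1\not\equiv u_2\text{ refutable}}{\Gamma\vdash t:A}\\[0.5em]
\frac{\Gamma,u_1\not\equiv u_2\vdash t:A\qquad
  \Gamma,u_1\equiv u_2\text{ refutable}}{\Gamma\vdash t:A}
\qquad
\frac{\Gamma\text{ refutable}}{\Gamma\vval v:\bot}
\end{gather*}

\begin{theorem}\label{decide}
Adequacy extends to these rules in every model where equivalent values have the
same shape. In particular, theorems~\ref{safety} and~\ref{consistency} extend
to them.
\end{theorem}
\begin{proof}
Let $\sigma$ realize $\Gamma$. The relation
$\{(t,u)\mid t\sigma\equiv u\sigma\}$ is an equivalence containing the
equations of $\Gamma$. It satisfies (E1), and it satisfies (E3) by
lemma~\ref{ext}. So it contains $(=_\Gamma)$. Substitution preserves the shape
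of a value that is not a variable, hence $\Gamma$ is not refutable.

Thus the third rule is vacuously sound. In the first two, $\sigma$ realizes one
of the two extended contexts. It cannot be the refutable one, so the induction
hypothesis applies.\qed
\end{proof}

\begin{remark}\label{noclosure}
In such a model, $\cl$ adds nothing in the interpretation of formulas. If
$w\equiv\lambda x\,t$, then $w=\lambda x\,u$ and
$u[x:=v]\equiv w\,v\equiv t[x:=v]$ for all $v$. If
$w\equiv\{l_i=v_i\}_{i\in I}$, then $w=\{l_i=w_i\}_{i\in I}$ and
$w_i\equiv w.l_i\equiv v_i$. If $w\equiv C[v]$, then $w=C[w']$ and
$w'\equiv\tcase{w}{C[y]\to y}\equiv v$. So the three sets to which $\cl$ is
applied are already saturated.
\end{remark}

\section{The Model with the Oracle}\label{oracle}

This section is not needed for the soundness of the type system. It shows that
theorems~\ref{biortho} and~\ref{adequacy} hold for the very equivalence and
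pole of \cite{lepigre}.

Add terms $\delta_{v,w}$ to the grammar, with no rule for them in $(\succ)$.
All the preceding proofs remain valid as written.

\begin{definition}
By recursion on $k\in\mathbb N$, let $(\red_k)$ extend $(\succ)$ with
$$\delta_{v,w}\ast\pi\red_k v\ast\pi\qquad
  \text{when } v\not\equiv_i w\text{ for some } i<k.$$
Write $p\Downarrow_k$ if $p$ reaches a final process by $(\red_k)$. Write
$t\equiv_k u$ if
$$t\sigma\ast\pi\Downarrow_j\iff u\sigma\ast\pi\Downarrow_j
  \qquad\text{for all } j\le k,\ \sigma\text{ and }\pi.$$
Finally, put $(\equiv_\delta)=\bigcap_k(\equiv_k)$ and
$\pole_\delta=\{p\mid\exists k,\ p\Downarrow_k\}$.
\end{definition}
The relations $(\red_k)$ increase with $k$. So $\pole_\delta$ is the set of
processes that converge for their union, which is how \cite{lepigre} defines
its pole.

\begin{theorem}\label{oldmodel}
The relation $(\equiv_\delta)$ and the set $\pole_\delta$ form a model.
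\end{theorem}
\begin{proof}
Each $(\equiv_k)$ is an equivalence relation. Conditions (E2), (P1) and (P2)
are read off the definitions, and (E1) holds because each $(\red_k)$ is
deterministic and contains $(\succ)$. For (P3), take
$\pi_v=[\lambda x\,\delta_{x,v}]\alpha$ with $x$ fresh. Then
$w\ast\pi_v\succ^*\delta_{w,v}\ast\alpha$, which is in $\pole_\delta$ exactly
when $w\not\equiv_\delta v$.

For (E3), we show by strong induction on $k$ that $t\equiv_\delta u$ implies
$E[a:=t]\equiv_k E[a:=u]$, for all $E$, $a$, $t$ and $u$. Let $j\le k$. By
symmetry, (E2) and equation~\eqref{fresh}, it suffices to show that
$p^t\Downarrow_j$ implies $p^u\Downarrow_j$ when $t\equiv_\delta u$ and $a$ is
not in $t$. This is lemma~\ref{replace} with $S=\{q\mid q\Downarrow_j\}$,
provided that $(\red_j)$ is uniform. The only new case is
$p=\delta_{v,w}\ast\pi$ with $v^t\not\equiv_i w^t$ for some $i<j$. By induction
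$v^t\equiv_i v^u$ and $w^t\equiv_i w^u$. Hence $v^u\not\equiv_i w^u$, and
$r=v\ast\pi$ is as required.\qed
\end{proof}

\begin{remark}
To justify its decision procedure, \cite{lepigre} further adds terms
$\mathrm{unit}_v$, with the single rule
$\mathrm{unit}_{\{\}}\ast\pi\succ\{\}\ast\pi$. This preserves determinism and
uniformity, hence theorem~\ref{oldmodel}. The stacks
$$[\lambda x\,\tcase{x}{C[y]\to y}]\alpha,\qquad[\lambda x\,x.l]\alpha,\qquad
  [\lambda x\,\mathrm{unit}_x]\alpha$$
then accept, respectively, exactly the variants $C[v]$, the records with a
field $l$, and the empty record. They separate any two values of different
shapes, after a suitable substitution if one of them is a variable. So
theorem~\ref{decide} and remark~\ref{noclosure} apply to that model as well.
\end{remark}

\section{Further Work}

We have not compared $(\sim)$ and $(\equiv_\delta)$ on terms without $\delta$,
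and none of our proofs requires it. Both relations imply that the two terms
converge on the same stacks of the plain machine, under the same substitutions.
It is natural to ask whether the typing rules remain sound when $(\equiv)$ is
read as that observational equivalence itself. Our argument does not settle
this, because (P2) uses the fact that equivalent programs return equivalent
values. It would also be worth checking whether the oracle can be removed in
the same way from the richer system behind PML$_2$~\cite{thesis,pml}.

\end{document}
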